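\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\oD}{\overline D}
\newcommand{\hh}{\widehat h}
\newcommand{\hchi}{\widehat\chi}
\newcommand{\hdeg}{\widehat{\deg}}
\newcommand{\volchi}{\widehat{\mathrm{vol}}_\chi}
\DeclareMathOperator{\ord}{ord}
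\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}

\title[Hilbert-Samuel formula without positivity]{Hilbert-Samuel formula without positivity over a trivially valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a metrised divisor over a trivially valued field an Euler characteristic, built from the cohomology of its sheaves of small sections. We show that it satisfies a Hilbert-Samuel formula with no positivity assumption, for all Green functions on a regular curve and for all integrable metrised divisors on a smooth projective variety of any dimension. On curves we also prove an exact Riemann-Roch formula, and we find the order of the remainder in the Hilbert-Samuel theorem of Chen and Moriwaki.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On an arithmetic variety, the Hilbert-Samuel theorem describes the growth of the lattices of sections of a positive Hermitian line bundle. One way to prove it is to start from the Riemann-Roch theorem \cite{Fa,GS}, which needs no positivity, and then to show that the higher cohomology is negligible in the positive case. Over a trivially valued field the Hilbert-Samuel theorem is known for continuous metrics, but to our knowledge the first of these two steps has only been available for metrics given by a model. This article supplies it for continuous metrics.

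Let $k$ be a trivially valued field and $X$ be a regular integral projective curve over $k$. The Berkovich space $X^{\an}$ is a tree with root $\eta_0$. It has one edge $[\eta_0,x_0]$ for each closed point $x$, parametrised by $t\in[0,+\infty]$. Following Chen and Moriwaki \cite{CM}, a \emph{metrised $\R$-divisor} $\oD=(D,g)$ consists of an $\R$-divisor $D=\sum_x\mu_xx$ and a Green function $g$. This means that $g=\mu_xt+\varphi_x(t)$ on $[\eta_0,x_0[$, where the $\varphi_x$ are the restrictions of a continuous function $\varphi_g:X^{\an}\to\R$. We put $w_x=[k(x):k]$ and
\[\mathcal E(g)=\sum_xw_x\int_0^{+\infty}\varphi_x'(t)^2\dd t,\qquad(\oD^2)=2g(\eta_0)\deg(D)-\mathcal E(g),\]
with $\mathcal E(g)=+\infty$ if some $\varphi_x$ is not absolutely continuous on bounded intervals. The Green function is \emph{pairable} when $\mathcal E(g)$ is finite, and $(\oD^2)$ is then the self-intersection number of \cite[\S7]{CM}. Let $\|\cdot\|_g$ be the supremum norm defined by $|s|_g=|s|\mathrm e^{-g}$. By \cite[Theorem 1.1]{CM}, if $\deg(D)>0$ and $g$ is plurisubharmonic, then
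\begin{equation}\label{eq:CM}
\hdeg(H^0(nD),\|\cdot\|_{ng})=\frac{n^2}{2}(\oD^2)+o(n^2).
\end{equation}

Formulae of this type are known in every dimension. They are due to Burgos Gil, Gubler, Jell, K\"unnemann and Martin \cite{BGJKM} over a discretely valued field, to Boucksom and Eriksson \cite{BE} over any non-Archimedean field (see also \cite{BGM}), and to Chen and Moriwaki \cite{CM2} over an adelic curve. In all of them the intersection number is that of a semipositive metric. This is unavoidable if only $H^0$ is used: for $D=0$ the left-hand side of \eqref{eq:CM} is $O(n)$, whereas $(\oD^2)=-\mathcal E(g)$. As for lower order terms, the second coefficient for a metric given by an ample model is familiar from K-stability \cite{BHJ}, and upper bounds for arithmetic Hilbert-Samuel functions are given in \cite{Ch,Luo}.

We use the higher cohomology of $X^{\an}$ itself. For $\lambda\in\R$, let $\cF^\lambda$ be the sheaf of analytic sections $s$ of $\cO_X(D)$ such that $|s|_g<\mathrm e^{-\lambda}$. For $a\geqslant0$, let $r^i_a(\lambda)$ be the rank of the map $H^i(X^{\an},\cF^\lambda)\to H^i(X^{\an},\cF^{\lambda-a})$, and set
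\begin{equation}\label{eq:def}
\hh^i_a(\oD)=\int_\R\big(r_a^i(\lambda)-\mathbf 1_{\lambda<0}\,h^i(D)\big)\dd\lambda,\qquad\hchi_a(\oD)=\sum_i(-1)^i\,\hh^i_a(\oD).
\end{equation}
This makes sense in any dimension and involves no model. The term $\hh^0_a(\oD)$ is the Arakelov degree of $(H^0(D),\|\cdot\|_g)$ for every $a$. In higher degrees, the parameter $a$ discards the classes which die when $\lambda$ is decreased by $a$. Our main result is the following (see \S\ref{sec:HS}).

\begin{theo}\label{thm:A}
Assume that one of the following conditions holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $X$ is a regular integral projective curve over $k$, $d=1$, and $\oD$ is any metrised $\R$-divisor.
\item $X$ is a smooth integral projective variety of dimension $d$ over $k$, and $\oD$ is integrable, that is, a difference of two ample Cartier divisors with continuous plurisubharmonic Green functions.
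\end{enumerate}
Then, for every $\varepsilon>0$, the numbers $\hh^i_{\varepsilon n}(n\oD)$ are finite for large $n$, and
\[\lim_{\varepsilon\downarrow0}\,\liminf_{n\to+\infty}\frac{\hchi_{\varepsilon n}(n\oD)}{n^{d+1}/(d+1)!}=\lim_{\varepsilon\downarrow0}\,\limsup_{n\to+\infty}\frac{\hchi_{\varepsilon n}(n\oD)}{n^{d+1}/(d+1)!}=(\oD^{d+1}).\]
In case {\rm(a)}, the limit is finite if and only if $g$ is pairable.
\end{theo}

The characteristic of $k$ is arbitrary. When $D$ is ample and $g$ is plurisubharmonic, the terms with $i\geqslant1$ vanish for large $n$ (Proposition \ref{prop:vanishing}). The theorem therefore contains \eqref{eq:CM} and its known extension to smooth varieties. The scale $\varepsilon n$ cannot be replaced by any prescribed sequence $o(n)$ (Remark \ref{rem:scale}).

On a curve there is also an exact formula, with $a=0$. We write $\{u\}$ for the fractional part of $u$, $u_\pm=\max(\pm u,0)$, and
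\[\beta(u)=\tfrac12\{u\}(1-\{u\}),\qquad S_\mu(u)=\tfrac12u^2+\big(\{\mu\}-\tfrac12\big)u+\beta(\mu+u)-\beta(\mu).\]
The function $S_\mu$ is non-negative (see \eqref{eq:S}).

\begin{theo}\label{thm:B}
Let $\oD$ be a metrised $\R$-divisor on a regular integral projective curve. If every $\varphi_x$ is absolutely continuous on bounded intervals, then
\[\hchi_0(\oD)=g(\eta_0)\chi(\lfloor D\rfloor)-\sum_xw_x\int_0^{+\infty}S_{\mu_x}(\varphi_x'(t))\dd t.\]
Otherwise $\hchi_0(\oD)=-\infty$.
\end{theo}

If $D$ has integer coefficients, $g$ is pairable and $\sum_xw_x\int|\varphi_x'|\dd t$ is finite, this takes the shape of a Riemann-Roch formula on a surface:
\[\hchi_0(\oD)=\frac12\big((\oD^2)-(\oD\cdot\overline\omega)\big)-\sum_xw_x\int_0^{+\infty}\beta(\varphi_x'(t))\dd t,\]
where $(\oD\cdot\overline\omega):=-2\chi(\cO_X)g(\eta_0)+\sum_xw_x(g(\eta_0)-\varphi_g(x_0))$.

Finally we return to \eqref{eq:CM} and determine the order of its remainder. For $\tau<g(\eta_0)$ consider the $\R$-divisor
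\[D_\tau=D-\sum_x\alpha_x(\tau)x,\qquad\text{where }\alpha_x(\tau)=\sup_{t>0}\frac{(\tau-\varphi_x(t))_+}{t}.\]
Let $N(\tau)$ be the sum of the $w_x$ over the support of $D-D_\tau$, and put
\[\Omega_n=\int_{-\infty}^{g(\eta_0)}\min\{n\deg(D_\tau)_+,N(\tau)\}\dd\tau.\]
As in \cite{CM}, $\volchi(\oD)$ denotes the upper limit of $\hdeg(H^0(nD),\|\cdot\|_{ng})/(n^2/2)$.

\begin{theo}\label{thm:C}
Let $\oD$ be a metrised $\R$-divisor on a regular integral projective curve, with $\deg(D)>0$. There is a constant $C$ such that, for all $n\geqslant1$,
\[\frac12n\Omega_n-Cn\leqslant\frac{n^2}2\volchi(\oD)-\hdeg(H^0(nD),\|\cdot\|_{ng})\leqslant n\Omega_n+Cn.\]
The factors $\frac12$ and $1$ are both optimal, already for plurisubharmonic $g$.
\end{theo}

In particular, the remainder in \eqref{eq:CM} is $O(n)$ exactly when the heights $\varphi_g(x_0)$ of the closed points satisfy $\sum_xw_x(g(\eta_0)-\varphi_g(x_0))<+\infty$. No bound better than $o(n^2)$ holds for all plurisubharmonic $g$.

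Several ingredients are borrowed. The use of ranks of transition maps, and the interleaving argument of Lemma \ref{lem:stability}, come from persistent homology \cite{CEH}. The control of torsion in the cohomology of a model by Morse inequalities on its special fibre follows \cite{BGJKM}. The passage from a model to $X^{\an}$ rests on vanishing theorems of Bartenwerfer and van der Put \cite{Ba,vdP}. These require smoothness, and we do not treat singular varieties or $\R$-divisors in dimension at least two.

Section 2 collects facts on functions of a real variable, and Section 3 introduces the cohomology of small sections. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections 4 and 5. Section 6 compares the cohomology of $X^{\an}$ with that of a model, and Section 7 contains the proof of Theorem \ref{thm:A}.

\section{Functions on a half line}

A \emph{subdivision} is a finite sequence $P=(0=t_0<\dots<t_m<+\infty)$. We write $\Delta_jt=t_j-t_{j-1}$ and $\Delta_jf=f(t_j)-f(t_{j-1})$.

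\subsection{Sublevel sets}
Let $f:[0,+\infty]\to[-\infty,+\infty]$ be continuous, and finite on $[0,+\infty[$. For $e\in\{0,\infty\}$, $\lambda\in\R$ and $a\geqslant0$, let $b^e(f;\lambda,a)$ be the number of connected components of $\{f\leqslant\lambda\}$ which meet $\{f\leqslant\lambda-a\}$ and do not contain $e$. The second assertion below is a form of Banach's indicatrix theorem.

\begin{lemm}\label{lem:indicatrix}
\begin{enumerate}[label=\rm(\arabic*)]
\item For every subdivision one has
\begin{align*}
b^0(f;\lambda,a)&\geqslant\#\{j:f(t_j)+a\leqslant\lambda<f(t_{j-1})\},\\
b^\infty(f;\lambda,a)&\geqslant\#\{j:f(t_{j-1})+a\leqslant\lambda<f(t_j)\}.
\end{align*}
\item One has
\[\int_\R b^0(f;\lambda,0)\dd\lambda=\sup_P\sum_j(\Delta_jf)_-,\qquad\int_\R b^\infty(f;\lambda,0)\dd\lambda=\sup_P\sum_j(\Delta_jf)_+.\]
\end{enumerate}
\end{lemm}

\begin{proof}
We treat $b^0$; for $b^\infty$ one exchanges left and right.

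(1) If $j$ is counted, then $t_j\in\{f\leqslant\lambda-a\}$. The point $t_{j-1}$ lies outside $\{f\leqslant\lambda\}$, so the component of $t_j$ contains none of $t_0,\dots,t_{j-1}$.

(2) Take an increasing sequence of subdivisions with dense union. For $a=0$ the counts in (1) increase along this sequence, and their integrals in $\lambda$ are the sums $\sum_j(\Delta_jf)_-$. Suppose that $\lambda$ is not one of the countably many local minimum values of $f$. Let $C_1<\dots<C_l$ be components of $\{f\leqslant\lambda\}$ not containing $0$. The open set $\{f>\lambda\}$ has points before $C_1$ and between any two of the $C_i$. The open set $\{f<\lambda\}$ has points arbitrarily close to each $C_i$. Hence the counts are eventually at least $l$, and they converge to $b^0(f;\lambda,0)$. We conclude by monotone convergence and (1).
\end{proof}

\subsection{Convex energies}
For $\mu,u\in\R$ one has
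\begin{equation}\label{eq:S}
S_\mu(u)=\sum_{i\in\Z,\ i+\mu\geqslant0}(i+\mu+u)_-+\sum_{i\in\Z,\ i+\mu<0}(i+\mu+u)_+.
\end{equation}
Indeed, both sides vanish at $u=0$ together with their right derivatives, and the second derivative of each is the sum of the Dirac masses at the points of $\Z-\mu$. Thus $S_\mu$ is convex and non-negative. As $\beta$ is $\frac12$-Lipschitz, we also have
\begin{equation}\label{eq:Sbound}
|S_\mu(u)-\tfrac12u^2|\leqslant|u|.
\end{equation}
The next lemma goes back to F. Riesz.

\begin{lemm}\label{lem:Riesz}
Let $S:\R\to\R_{\geqslant0}$ be convex, with $S(u)/|u|\to+\infty$ as $|u|\to+\infty$, and let $\varphi:[0,+\infty[\,\to\R$ be continuous. Then $\sup_P\sum_jS(\Delta_j\varphi/\Delta_jt)\Delta_jt$ equals $\int_0^{+\infty}S(\varphi')\dd t$ if $\varphi$ is absolutely continuous on bounded intervals, and $+\infty$ otherwise.
\end{lemm}

\begin{proof}
Suppose that the supremum $M$ is finite. For each $\eta>0$ there is $C$ with $|u|\leqslant C+\eta S(u)$. On disjoint intervals of total length $\ell$, the absolute increments of $\varphi$ then add up to at most $C\ell+\eta M$. So $\varphi$ is absolutely continuous. When $\varphi$ is absolutely continuous on bounded intervals, Jensen's inequality gives $M\leqslant\int S(\varphi')\dd t$. Fatou's lemma along dyadic subdivisions gives the converse.
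\end{proof}

\subsection{Fractional parts}
We put $\langle y\rangle=\lceil y\rceil-y$, so that
\begin{equation}\label{eq:beta}
\int_0^Y\big(\langle y\rangle-\tfrac12\big)\dd y=\beta(Y)\geqslant0.
\end{equation}

\begin{lemm}\label{lem:half}
Let $I=[\tau_0,\tau_1[$ be a bounded interval. Let $y:I\to\R$ be continuous, convex and strictly increasing, with $y(\tau_0)=0$, and let $\theta:I\to[0,1]$ be non-increasing. Then $\int_I\theta(\tau)\langle y(\tau)\rangle\dd\tau\geqslant\frac12\int_I\theta(\tau)\dd\tau$.
\end{lemm}

\begin{proof}
The inverse function $\tau(y)$ is continuous, increasing and concave. The difference of the two sides is $\int(\langle y\rangle-\frac12)\psi(y)\dd y$, where $\psi(y)=\theta(\tau(y))\tau'(y)$ is non-negative, non-increasing and integrable. Such a function is a superposition of indicator functions of bounded intervals $[0,Y]$, so \eqref{eq:beta} applies.
\end{proof}

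\section{Cohomology of small sections}

Let $X$ be an integral projective variety of dimension $d\geqslant1$ over $k$. Let $D$ be a Cartier divisor, or an $\R$-divisor if $X$ is a regular curve. In the latter case $\cO_X(D)$, $h^i(D)$ and $\chi(D)$ refer to $\lfloor D\rfloor$. A \emph{Green function} of $D$ is a function $g$ such that $g+\ln|f|$ extends to a continuous real function wherever $f$ is a local equation of $D$. For each local section $s$ of $\cO_X(D)^{\an}$, the function $|s|_g=|s|\mathrm e^{-g}$ is then continuous and finite.

\begin{defi}
For $\lambda\in\R$, we denote by $\cF^\lambda=\cF^\lambda(g)$ the subsheaf of $\cO_X(D)^{\an}$ of sections with $|s|_g<\mathrm e^{-\lambda}$ at every point. It is a sheaf of $k$-vector spaces on the topological space $X^{\an}$. We put $H^i_\lambda=H^i(X^{\an},\cF^\lambda)$, and define $r^i_a$, $\hh^i_a$ and $\hchi_a$ as in \eqref{eq:def}.
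\end{defi}

The space $X^{\an}$ is compact, of dimension at most $d$. So $H^i_\lambda=0$ for $i>d$, and cohomology commutes with filtered colimits. Together with GAGA \cite[\S3.5]{Be}, this gives
\[H^i_\lambda=\varinjlim_{\lambda'\downarrow\lambda}H^i_{\lambda'},\qquad H^i(X,D)=\varinjlim_{\lambda\to-\infty}H^i_\lambda.\]
By the first equality, each set $\{r^i_a\geqslant m\}$ is a union of intervals $[\lambda,\lambda'[$, so $r^i_a$ is measurable. By the second, the integrand in \eqref{eq:def} is non-negative outside a bounded set. Hence $\hh^i_a(\oD)$ is well defined in $\R\cup\{+\infty\}$. It is non-increasing in $a$. We use $\hchi_a$ only when at most one of its terms is infinite.

Since $H^0_\lambda=\{s\in H^0(D):\|s\|_g<\mathrm e^{-\lambda}\}$, a computation in an orthogonal basis gives $\hh^0_a(\oD)=\hdeg(H^0(D),\|\cdot\|_g)$.

\begin{lemm}\label{lem:stability}
If $g$ and $g'$ are Green functions of $D$ with $|g-g'|\leqslant\delta$, then
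\[\hh^i_{a+2\delta}(D,g)\leqslant\hh^i_a(D,g')+\delta h^i(D).\]
\end{lemm}

\begin{proof}
The inclusions $\cF^{\lambda+\delta}(g)\subseteq\cF^\lambda(g')\subseteq\cF^{\lambda-a}(g')\subseteq\cF^{\lambda-a-\delta}(g)$ show that the rank $r^i_{a+2\delta}(\lambda+\delta)$ for $g$ is at most the rank $r^i_a(\lambda)$ for $g'$. It remains to integrate.
\end{proof}

\section{Riemann-Roch formula on curves}

In this section and the next, $X$ is a regular integral projective curve and $\oD=(D,g)$ is a metrised $\R$-divisor. We write $\gamma=g(\eta_0)$.

\subsection{Computation of the cohomology}\label{sec:tree}
For a closed point $x$ and $i\in\Z$, let
\[f_{x,i}(t)=(i+\mu_x)t+\varphi_x(t),\qquad Z^\lambda_{x,i}=\{t\in[0,+\infty]:f_{x,i}(t)\leqslant\lambda\},\]
where $f_{x,i}$ is extended to $+\infty$ by continuity. On the edge of $x$, the function $f_{x,i}$ is $-\ln|s|_g$ for any $s$ of order $i$ at $x$. We put
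\[\big(b_{x,i}(\lambda,a),\varsigma_{x,i}\big)=\begin{cases}\big(b^0(f_{x,i};\lambda,a),-1\big)&\text{if }i+\mu_x\geqslant0,\\ \big(b^\infty(f_{x,i};\lambda,a),+1\big)&\text{if }i+\mu_x<0.\end{cases}\]
Let $W^\lambda_{x,i}$ be the space of locally constant functions $Z^\lambda_{x,i}\to k(x)$ which vanish at $0$ if $0\in Z^\lambda_{x,i}$, and let $W^\lambda=\bigoplus_{x,i}W^\lambda_{x,i}$.

Let $F_x$ be the completion of $\Rat(X)$ at $x$. We fix a uniformiser $z_x$ and a $k$-linear lifting of $k(x)$ to $\cO_{X,x}$. Each $s\in F_x$ then has a unique expansion $\sum_is_{x,i}z_x^i$ with $s_{x,i}\in k(x)$.

\begin{lemm}\label{lem:complex}
If $\lambda\geqslant\gamma$, then $H^0_\lambda=0$ and $H^1_\lambda=W^\lambda$. If $\lambda<\gamma$, there is an exact sequence
\[0\longrightarrow H^0_\lambda\longrightarrow\Rat(X)\stackrel{\partial}{\longrightarrow}W^\lambda\longrightarrow H^1_\lambda\longrightarrow0,\]
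where $\partial s$ is the family of constant functions $s_{x,i}$. The transition maps are induced by restriction of functions.
\end{lemm}

\begin{proof}
The local ring of $X^{\an}$ is $\Rat(X)$ at $\eta_0$, $F_x$ on $]\eta_0,x_0[$, and $\widehat\cO_{X,x}$ at $x_0$. So the sheaf $\mathcal M$ of meromorphic functions has stalk $\Rat(X)$ at $\eta_0$, and is constant with value $F_x$ on $]\eta_0,x_0]$. Let $\mathcal M_!$ be the subsheaf of sections with zero germ at $\eta_0$. A constant sheaf on a half-open interval has no cohomology with compact support. Hence $\mathcal M_!$ has no cohomology, and $\mathcal M$ has only $H^0=\Rat(X)$.

Put $\mathcal M^\lambda=\mathcal M$ if $\lambda<\gamma$, and $\mathcal M^\lambda=\mathcal M_!$ otherwise. Then $\cF^\lambda\subseteq\mathcal M^\lambda$, with equality at $\eta_0$. At the point $t>0$ of the edge of $x$, the value $f_{x,i}(t)$ is non-decreasing in $i$. So $s\in F_x$ lies in the stalk of $\cF^\lambda$ if and only if $s_{x,i}=0$ whenever $t\in Z^\lambda_{x,i}$. Moreover, a compact subset of $]0,+\infty]$ misses $Z^\lambda_{x,i}$ for large $i$. On $]\eta_0,x_0]$, the quotient $\mathcal M^\lambda/\cF^\lambda$ is therefore the direct sum over $i$ of the constant sheaves $k(x)$ on the closed subsets $Z^\lambda_{x,i}\setminus\{0\}$. The global sections of $\mathcal M^\lambda/\cF^\lambda$ are its sections with compact support in $X^{\an}\setminus\{\eta_0\}$, and these form $W^\lambda$. The long exact sequence gives the result.
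\end{proof}

For $\lambda<\gamma$, let $i_x(\lambda)$ be the least $i$ with $Z^\lambda_{x,i}=\emptyset$. One has $i_x(\lambda)\geqslant-\mu_x$, and $i_x(\lambda)=0$ for almost all $x$ because $\varphi_g$ is continuous at $\eta_0$. Put $E^\lambda=-\sum_xi_x(\lambda)x$. The families of constant functions form the subspace
\[W^\lambda_0=\bigoplus_xF_x/z_x^{i_x(\lambda)}\widehat\cO_{X,x}\]
of $W^\lambda$. By the usual description of cohomology by principal parts,
\begin{equation}\label{eq:adelic}
H^0_\lambda=H^0(X,E^\lambda),\qquad W_0^\lambda/\partial\Rat(X)=H^1(X,E^\lambda).
\end{equation}

\begin{prop}\label{prop:index}
If $a\geqslant0$ and $\lambda\notin[\gamma,\gamma+a[$, then
\[\dim_kH^0_{\lambda-a}-r^1_a(\lambda)=\mathbf 1_{\lambda<\gamma}\,\chi(D)-\sum_{x,i}w_xb_{x,i}(\lambda,a).\]
\end{prop}

\begin{proof}
Let $I$ be the image of $W^\lambda$ in $W^{\lambda-a}$. Distinct components of a compact subset of an interval are separated by open and closed subsets. So the summand of $I$ of index $(x,i)$ has dimension $w_xb^0(f_{x,i};\lambda,a)$.

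Suppose that $\lambda\geqslant\gamma+a$. Then $H^0_{\lambda-a}=0$ and $r^1_a(\lambda)=\dim I$. If $i+\mu_x<0$, both $0$ and $\infty$ lie in $Z^{\lambda-a}_{x,i}$, so that $b^0=b^\infty$. The formula follows.

Suppose that $\lambda<\gamma$, and put $E=E^{\lambda-a}$. The space $I$ contains $W^{\lambda-a}_0$, so \eqref{eq:adelic} gives
\[r^1_a(\lambda)=h^1(E)+\sum_x\sum_{i<i_x(\lambda-a)}w_x\big(b^0(f_{x,i};\lambda,a)-1\big).\]
If $i+\mu_x<0$, then $b^0-1=b^\infty$. The remaining indices satisfy $-\mu_x\leqslant i<i_x(\lambda-a)$, and their total weight is $\deg(\lfloor D\rfloor-E)$. Hence
\[r^1_a(\lambda)=h^1(E)-\deg(\lfloor D\rfloor-E)+\sum_{x,i}w_xb_{x,i}(\lambda,a).\]
We conclude with $\chi(E)+\deg(\lfloor D\rfloor-E)=\chi(D)$.
\end{proof}

\begin{coro}\label{cor:upper}
Let $\Sigma$ be a finite set of closed points, and choose a subdivision for each $x\in\Sigma$. Then
\[\hchi_a(\oD)\leqslant\gamma\chi(D)-\sum_{x\in\Sigma}w_x\sum_{i\in\Z}\sum_j(\varsigma_{x,i}\Delta_jf_{x,i}-2a)_+.\]
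\end{coro}

\begin{proof}
One has $r^0_a(\lambda)\leqslant\dim H^0_{\lambda-a}$. For $\lambda\notin[\gamma,\gamma+a[$ we bound $r^0_a-r^1_a$ by Proposition \ref{prop:index} and Lemma \ref{lem:indicatrix} (1). On $[\gamma,\gamma+a[$ we bound it by $0$. A triple $(x,i,j)$ is counted in Lemma \ref{lem:indicatrix} (1) for $\lambda$ in an interval of length $(\varsigma_{x,i}\Delta_jf_{x,i}-a)_+$, and we lose at most $a$ of this length. Integration gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Integrating Proposition \ref{prop:index} with $a=0$, we obtain
\[\hchi_0(\oD)=\gamma\chi(D)-\sum_xw_x\sum_i\int_\R b_{x,i}(\lambda,0)\dd\lambda.\]
The sums in Lemma \ref{lem:indicatrix} (2) increase under refinement, so their suprema commute with the summation over $i$. By \eqref{eq:S},
\[\sum_i\int_\R b_{x,i}(\lambda,0)\dd\lambda=\sup_P\sum_j\sum_i(\varsigma_{x,i}\Delta_jf_{x,i})_+=\sup_P\sum_jS_{\mu_x}\Big(\frac{\Delta_j\varphi_x}{\Delta_jt}\Big)\Delta_jt.\]
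The theorem now follows from Lemma \ref{lem:Riesz}.\qed

\section{Remainder term on curves}

We now assume that $\deg(D)>0$, and we write
\[R_n=\frac{n^2}2\volchi(\oD)-\hdeg(H^0(nD),\|\cdot\|_{ng}).\]

\subsection{Upper and lower bounds}
Put $m_x=\min\varphi_x$ and $m=\min\varphi_g$. On $]-\infty,\gamma[$ the function $\alpha_x$ is finite, convex and non-decreasing. It is positive exactly when $\tau>m_x$. For a given $\tau<\gamma$ this holds for finitely many $x$ only. So $D_\tau$ is an $\R$-divisor, $N$ is finite and non-decreasing, and $v(\tau):=\deg(D_\tau)_+$ is non-increasing.

\begin{proof}[Proof of the inequalities of Theorem \ref{thm:C}]
Let $s\in H^0(nD)$ be non-zero. Evaluation at $\eta_0$ gives $\|s\|_{ng}\geqslant\mathrm e^{-n\gamma}$. For $\tau<\gamma$, one has $\|s\|_{ng}\leqslant\mathrm e^{-n\tau}$ if and only if $\ord_x(s)+n\mu_x\geqslant n\alpha_x(\tau)$ for all $x$, that is, $s\in H^0(nD_\tau)$. Therefore
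\[\hdeg(H^0(nD),\|\cdot\|_{ng})=nm\,h^0(nD)+n\int_m^\gamma h^0(nD_\tau)\dd\tau.\]
For divisors $E$ on $X$ one has $h^0(E)=\deg(E)_++O(1)$, uniformly in $E$. Put $\sigma_n(\tau)=\sum_xw_x\langle n\alpha_x(\tau)\rangle$. Then
\[\deg\lfloor nD_\tau\rfloor=n\deg(D_\tau)-\sigma_n(\tau)+O(1),\]
where the error comes from $\Supp(D)$ only and is uniform in $n$ and $\tau$. It follows that
\[\hdeg(H^0(nD),\|\cdot\|_{ng})=n^2\Big(m\deg(D)+\int_m^\gamma v\dd\tau\Big)-n\int_m^\gamma\min\{nv,\sigma_n\}\dd\tau+O(n).\]
As $0\leqslant\sigma_n\leqslant N$, the last integral is at most $\Omega_n$, which is $o(n)$ by dominated convergence. So the coefficient of $n^2$ is $\frac12\volchi(\oD)$, and
\begin{equation}\label{eq:Rn}
R_n=n\int_m^\gamma\min\{nv,\sigma_n\}\dd\tau+O(n).
\end{equation}
This proves the upper bound.

For the lower bound, let $\theta=\min\{1,nv/N\}$, with $\theta=1$ where $N=0$. This function is non-increasing. It satisfies $\theta N=\min\{nv,N\}$ and $\theta\sigma_n\leqslant\min\{nv,\sigma_n\}$. We apply Lemma \ref{lem:half} to $n\alpha_x$ on $[m_x,\gamma[$ and sum over $x$:
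\[\int_m^\gamma\min\{nv,\sigma_n\}\dd\tau\geqslant\sum_xw_x\int_{m_x}^\gamma\theta\,\langle n\alpha_x\rangle\dd\tau\geqslant\frac12\int_m^\gamma\theta N\dd\tau=\frac12\Omega_n.\qedhere\]
\end{proof}

\subsection{Plurisubharmonic Green functions}\label{sec:psh}
By \cite[\S6.4]{CM}, $g$ is plurisubharmonic if and only if all the $\varphi_x$ are convex and the number
\[\kappa:=\mu_{\inf}(g-\gamma)=\deg(D)+\sum_xw_x\varphi_x'(0)\]
is non-negative. In this case $\varphi_x$ is non-increasing, so $m_x$ is the height $\varphi_g(x_0)$. Moreover $\alpha_x\leqslant-\varphi'_x(0)$, so $\deg(D_\tau)\geqslant\kappa\geqslant0$. As $\deg(D_\tau)$ is concave in $\tau$ and positive for $\tau<m$, it is positive for all $\tau<\gamma$.

\begin{coro}\label{cor:psh}
Assume that $g$ is plurisubharmonic. Let $c_1\geqslant c_2\geqslant\cdots$ be the non-zero numbers $\gamma-\varphi_g(x_0)$, each repeated $w_x$ times, followed by zeros if there are finitely many. Then $R_n=O(n)$ if and only if $\sum_jc_j<+\infty$. If this series diverges and $\kappa>0$, then $R_n\asymp n(c_1+\dots+c_n)$ as $n\to+\infty$.
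\end{coro}

\begin{proof}
Since $v>0$, the sequence $\Omega_n$ increases to $\int N\dd\tau=\sum_jc_j$. This gives the first assertion. For the second, use $\kappa\leqslant v\leqslant\deg(D)$ and $\int\min\{n,N\}\dd\tau=c_1+\dots+c_n$.
\end{proof}

The following example completes the proof of Theorem \ref{thm:C}.

\begin{exem}\label{ex}
Let $k$ be algebraically closed and $\deg(D)=1$. Choose distinct closed points $x_j\notin\Supp(D)$, numbers $c_j>0$ decreasing to $0$, and numbers $s_j>0$ with sum $\frac12$. Put $\varphi_{x_j}(t)=\max\{-s_jt,-c_j\}$, and $\varphi_x=0$ for all other $x$. This defines a plurisubharmonic Green function with $\gamma=0$, $\kappa=\frac12$ and $\alpha_{x_j}(\tau)=s_j(1+\tau/c_j)_+$. By Corollary \ref{cor:psh}, a suitable choice of $(c_j)$ makes $R_n/n^2$ tend to $0$ more slowly than any given sequence.

Take $c_j=j^{-1/2}$ and $s_j=2^{-j-1}$. Then $\Omega_n\asymp\sqrt n$ and
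\[0\leqslant N-\sigma_n\leqslant\sum_j\min\{1,ns_j\}=O(\ln n).\]
By \eqref{eq:Rn}, $R_n\sim n\Omega_n$.

Take instead $c_j=1/j$ and $s_j$ proportional to $1/(j\ln^2(j+1))$. Then $\Omega_n=\ln n+O(1)$. Let $J=\lfloor n/\ln^3n\rfloor$. By \eqref{eq:beta}, uniformly for $j\leqslant J$,
\[\int_{-c_j}^0\langle n\alpha_{x_j}\rangle\dd\tau=c_j\Big(\frac12+\frac{\beta(ns_j)}{ns_j}\Big)=c_j\Big(\frac12+o(1)\Big).\]
The points $x_j$ with $j>J$ add at most $c_{J+1}+\dots+c_{J+n}=O(\ln\ln n)$ to the integral in \eqref{eq:Rn}. Together with the lower bound, this gives $R_n\sim\frac12n\Omega_n$.
\end{exem}

\section{Comparison with models}

In this section $X$ is smooth, integral and projective of dimension $d$, and $D$ is a Cartier divisor with a Green function $g$. Let $K=k(\!(\varpi)\!)$ with $|\varpi|=\mathrm e^{-1}$, and $K^\circ=k[\![\varpi]\!]$. Let $p:X_K^{\an}\to X^{\an}$ be the projection. The pull-back of the metric $|\cdot|_g$ defines sheaves of $K^\circ$-modules $\cF^\lambda_K$ on $X_K^{\an}$.

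\subsection{Extension of scalars}
We write $\cO^{<r}$ for the sheaf of analytic functions of absolute value $<r$. The following results are in \cite{Ba} and \cite[Theorem 3.15]{vdP}; see \cite[\S1]{KST} for both statements.

\begin{theo}[Bartenwerfer, van der Put]\label{thm:BvdP}
Let $F$ be a complete non-Archimedean field with a non-trivial absolute value.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\mathbb B$ is the closed unit disc over $F$, then $H^1(\mathbb B,\cO^{<r})=0$ for all $r>0$.
\item If $U$ is a smooth rigid affinoid space over $F$, then some non-zero element of the valuation ring of $F$ annihilates $H^i(U,\cO^{<r})$ for all $i\geqslant1$ and $r>0$.
\end{enumerate}
\end{theo}

These groups are the same for the rigid Grothendieck topology and for the Berkovich topology. Indeed, this is so for $\cO$, and also for $\cO/\cO^{<r}$, which is overconvergent (\cite[Lemma 1.5.2]{vdP}, \cite[\S1]{KST}). The same applies to $\cF^\lambda_K$ when the metric comes from a model.

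\begin{lemm}\label{lem:descent}
For $\theta\in[0,1[$ there is a natural isomorphism
\[H^i(X_K^{\an},\cF^\theta_K)\simeq\Big(\bigoplus_{\nu\in\Z}H^i_{\nu+\theta}\,\varpi^{-\nu}\Big)\otimes_{k[\varpi]}K^\circ,\]
where $\varpi$ acts on the direct sum by the transition maps.
\end{lemm}

\begin{proof}
Let $\cQ^\lambda$ and $\cQ^\lambda_K$ be the quotients of $\cO_X(D)^{\an}$ and $\cO_{X_K}(D)^{\an}$ by $\cF^\lambda$ and $\cF^\lambda_K$. Following van der Put's method of fibres, we first show that the natural map
\begin{equation}\label{eq:Rp}
\bigoplus_{\nu\in\Z}\cQ^{\nu+\theta}\varpi^{-\nu}\longrightarrow Rp_*\cQ_K^\theta
\end{equation}
is an isomorphism. As $p$ is a continuous map of compact spaces, the stalk of the right-hand side at $\xi\in X^{\an}$ is the cohomology of the fibre $C=p^{-1}(\xi)$.

Let $F$ be the completed residue field of $\xi$. Then $C$ is the spectrum of $A=F\widehat\otimes_kK$, which is the circle $\{|\varpi|=\mathrm e^{-1}\}$ in the unit disc $\mathbb B$ over $F$. Choose a generator $s$ of $\cO_X(D)$ near $\xi$, and put $r=\mathrm e^{-\theta}/|s|_g(\xi)$. On any analytic space, the stalk of $\cO/\cO^{<r}$ at a point with completed residue field $\mathcal H$ is $\mathcal H/\mathcal H^{<r}$, because the local ring has dense image in $\mathcal H$. Hence $\cQ_K^\theta|_C$ and $(\cO_{\mathbb B}/\cO_{\mathbb B}^{<r})|_C$ both map isomorphically onto $\cO_C/\cO_C^{<r}$.

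We claim that the only cohomology of this sheaf is $A/A^{<r}$, in degree $0$. If $F$ is trivially valued, then $C$ is a point and $A$ is its residue field, so the claim holds. Otherwise, $\cO$ and $\cO^{<r}$ have no $H^1$ on $\mathbb B$, by Tate's theorem and Theorem \ref{thm:BvdP} (1). Since $\mathbb B$ has cohomological dimension one, restriction to the closed subset $C$ is surjective on $H^1$. So $\cO_{\mathbb B}|_C$ and $\cO^{<r}_{\mathbb B}|_C$ have no higher cohomology. The functions defined near $C$ have dense image in $A$, and the claim follows.

The supremum norm of $A$ is the Gauss norm. Therefore
\[A/A^{<r}=\bigoplus_{\nu\in\Z}\big(F/F^{<r\mathrm e^{-\nu}}\big)\varpi^{-\nu},\]
which is the stalk of the left-hand side of \eqref{eq:Rp}. So \eqref{eq:Rp} is an isomorphism.

Now take the direct sum over $\nu$ of the long exact sequences attached to $\cF^{\nu+\theta}\subseteq\cO_X(D)^{\an}$, and tensor it with the flat $k[\varpi]$-algebra $K^\circ$. It maps to the long exact sequence attached to $\cF^\theta_K$. On the cohomology of the line bundle this map is bijective, by GAGA. On that of the quotients it is bijective by \eqref{eq:Rp}, since $\varpi$-power torsion modules are unchanged by the tensor product. The five lemma concludes.
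\end{proof}

\subsection{Cohomology of a model}
We regard $\varpi$ as a coordinate on $\mathbb P^1_k$. By a \emph{model} we mean the blow-up $\cX$ of $X\times\mathbb P^1$ along a closed subscheme supported over $0$. It is flat over $\mathbb P^1$. We denote the projection by $\pi$ and the fibre over $0$ by $\cX_0$.

Let $\cL$ be a line bundle on $\cX$, identified with the pull-back of $\cO_X(D)$ outside $\cX_0$. It defines a metric on $X_K^{\an}$, for which its local generators have norm $1$. We say that $\cL$ \emph{realises} $(D,g)$ if this metric is the pull-back of $|\cdot|_g$. For instance, the pull-back $D_\cX$ of $\cO_X(D)$ realises $D$ with its canonical Green function. The degree of a coherent sheaf on $\mathbb P^1$ is its Euler characteristic minus its rank.

\begin{prop}\label{prop:model}
Let $\cX$ be a model and $\Gamma\subseteq\operatorname{Pic}(\cX)$ be a finitely generated subgroup. There is a constant $c$ with the following property. If $\cL$ has its class in $\Gamma$ and realises $(D,g)$, then for all $i$ and all $a\geqslant c$,
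\[\big|\hh^i_a(D,g)-\deg R^i\pi_*\cL\big|\leqslant(a+c)\,h^i(\cX_0,\cL).\]
\end{prop}

\begin{proof}
Put $V=H^i(X,D)$, $P=H^i(\cX_{K^\circ},\cL)$, $m=h^i(\cX_0,\cL)$, and $M_\theta=H^i(X_K^{\an},\cF_K^\theta)$ for $\theta\in[0,1[$. Both $P$ and $M_\theta$ become $V\otimes_kK$ after inverting $\varpi$. Let $\Lambda$ and $\Lambda_\theta$ be their images in this space. For a lattice $\Lambda'$ of $V\otimes_kK$, let $[\Lambda']$ be its index relative to $V\otimes_kK^\circ$, counted positively for larger lattices. The sheaf $R^i\pi_*\cL$ equals $V\otimes\cO$ outside $0$, so
\[\deg R^i\pi_*\cL=[\Lambda]+\length(P_{\tors}).\]
Since $P/\varpi P$ injects into $H^i(\cX_0,\cL)$, the module $P$ is generated by $m$ elements. In particular $\dim V\leqslant m$.

\smallskip\noindent\textbf{Step 1:} We construct a homomorphism $u:P\to M_\theta$ which induces multiplication by $\varpi$ on $V\otimes K$, and whose kernel and cokernel are killed by $\varpi^{c_1}$, with $c_1\geqslant1$ independent of $\cL$, $i$ and $\theta$.

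Fix a finite affine covering of the formal completion of $\cX$ along $\cX_0$ which trivialises all elements of $\Gamma$. It induces a covering of $X_K^{\an}$ by smooth affinoids. Let $\operatorname{Spf}B$ be an intersection of members of the covering, and $U$ be its generic fibre. A generator of $\cL$ identifies $\cF^\theta_K|_U$ with $\cO^{<r}$, where $r=\mathrm e^{-\theta}$. Since $U$ is reduced, its supremum norm is equivalent to its Banach norm. Together with Theorem \ref{thm:BvdP} (2), this gives an integer $c_0$, depending only on the covering, such that
\[\varpi B\subseteq\cO^{<r}(U)\subseteq\varpi^{-c_0}B,\qquad\varpi^{c_0}H^q(U,\cO^{<r})=0\quad(q\geqslant1).\]
The \v Cech complex of the completion of $\cL$ computes $P$, by the theorem on formal functions. Multiplication by $\varpi$ embeds it into the \v Cech complex of $\cF^\theta_K$, with cokernel killed by $\varpi^{c_0+1}$. In the \v Cech spectral sequence of $\cF^\theta_K$, the rows $q\geqslant1$ are killed by $\varpi^{c_0}$. Composing with the edge map of this spectral sequence, we obtain $u$.

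\smallskip\noindent\textbf{Step 2:} We compare lengths. Put $e=2c_1$. For $y\in M_\theta$, choose $z\in P$ with $u(z)=\varpi^{c_1}y$ and set $u'(y)=\varpi^{c_1}z$. This is a well-defined homomorphism, and both $uu'$ and $u'u$ are multiplication by $\varpi^e$. Hence $\varpi\Lambda\subseteq\Lambda_\theta\subseteq\varpi^{1-e}\Lambda$. So $\Lambda_\theta$ is a lattice and $|[\Lambda_\theta]-[\Lambda]|\leqslant em$. For an integer $b\geqslant e$ we also have
\[\varpi^bM_{\theta,\tors}\subseteq u(P_{\tors}),\qquad\varpi^{b+e}P_{\tors}\subseteq u'(\varpi^bM_{\theta,\tors}).\]
As $P_{\tors}$ is a sum of at most $m$ cyclic modules, we deduce that
\begin{equation}\label{eq:length}
\big|[\Lambda_\theta]+\length(\varpi^bM_{\theta,\tors})-\deg R^i\pi_*\cL\big|\leqslant(b+2e)m.
\end{equation}

\smallskip\noindent\textbf{Step 3:} We return to $X^{\an}$. Let $T_\lambda$ and $V_\lambda$ be the kernel and the image of $H^i_\lambda\to V$. Then $r^i_b(\lambda)$ is the sum of $\dim V_\lambda$ and of the rank of $T_\lambda\to T_{\lambda-b}$. By Lemma \ref{lem:descent}, the torsion of $M_\theta$ is $\bigoplus_\nu T_{\nu+\theta}\varpi^{-\nu}$, and $\Lambda_\theta$ is generated by the $V_{\nu+\theta}\varpi^{-\nu}$. Thus
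\[[\Lambda_\theta]+\length(\varpi^bM_{\theta,\tors})=\sum_{\nu\in\Z}\big(r^i_b(\nu+\theta)-\mathbf 1_{\nu\leqslant0}\dim V\big).\]
The integral of the right-hand side over $\theta\in[0,1[$ is $\hh^i_b(D,g)-\dim V$. By \eqref{eq:length},
\[\big|\hh^i_b(D,g)-\deg R^i\pi_*\cL\big|\leqslant(b+2e+1)m.\]
Since $\hh^i_a$ is monotone in $a$, the proposition holds with $c=2e+2$.
\end{proof}

\section{Hilbert-Samuel formula}\label{sec:HS}

\subsection{Curves}

\begin{proof}[Proof of Theorem \ref{thm:A} in case {\rm(a)}]
We begin with the upper bound. Apply Corollary \ref{cor:upper} to $n\oD$ and $a=\varepsilon n$, with $\Sigma$ and the subdivisions fixed. For given $x$ and $j$, the sum over $i$ is
\[\sum_{i\in\Z}\big(\pm n\Delta_j\varphi_x-2\varepsilon n-|i+n\mu_x|\Delta_jt\big)_+=\frac{n^2(|\Delta_j\varphi_x|-2\varepsilon)_+^2}{2\Delta_jt}+O(n),\]
where the sign is $-$ if $i+n\mu_x\geqslant0$ and $+$ otherwise. Hence
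\[\limsup_{n\to+\infty}\frac{\hchi_{\varepsilon n}(n\oD)}{n^2/2}\leqslant2\gamma\deg(D)-\sum_{x\in\Sigma}w_x\sum_j\frac{(|\Delta_j\varphi_x|-2\varepsilon)_+^2}{\Delta_jt}.\]
We let $\varepsilon$ tend to $0$, and then take the infimum over $\Sigma$ and the subdivisions. By Lemma \ref{lem:Riesz} with $S(u)=u^2$, the right-hand side becomes $(\oD^2)$, whether or not this number is finite.

For the lower bound, fix $\varepsilon>0$. For almost all $x$ one has $|\varphi_x-\gamma|\leqslant\varepsilon/2$, and we replace these $\varphi_x$ by the constant $\gamma$. We replace each other $\varphi_x$ by its affine interpolation along a long and fine subdivision, continued by a constant. This gives a Green function $g'$ of $D$ with $g'(\eta_0)=\gamma$ and $|g-g'|\leqslant\varepsilon/2$. Its energy is finite, and $\mathcal E(g')\leqslant\mathcal E(g)$ by Lemma \ref{lem:Riesz}. Theorem \ref{thm:B} and \eqref{eq:Sbound} give
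\[\hchi_0(nD,ng')=\frac{n^2}2\big(2\gamma\deg(D)-\mathcal E(g')\big)+O(n).\]
We apply Lemma \ref{lem:stability} with $i=1$, and again with $i=0$ and the two Green functions exchanged. As $\hh^0_a$ does not depend on $a$, we get
\[\hchi_{\varepsilon n}(n\oD)\geqslant\hchi_0(nD,ng')-\frac{\varepsilon n}2\big(h^0(nD)+h^1(nD)\big).\]
In particular $\hh^1_{\varepsilon n}(n\oD)$ is finite. Since $h^0(nD)+h^1(nD)=n|\deg(D)|+O(1)$, we conclude that
\[\liminf_{n\to+\infty}\frac{\hchi_{\varepsilon n}(n\oD)}{n^2/2}\geqslant(\oD^2)-\varepsilon|\deg(D)|.\qedhere\]
\end{proof}

\subsection{Higher dimension}
We first recall the definition of $(\oD^{d+1})$; see \cite{BE,BJ}. A Green function $g$ of an ample divisor $A$ is \emph{Fubini-Study} if $g=\frac1N\max_j(\ln|s_j|+\lambda_j)$, where finitely many sections $s_j\in H^0(NA)$ generate $\cO_X(NA)$ and $\lambda_j\in\Z$. It is \emph{plurisubharmonic} if it is a uniform limit of such functions.

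In the Fubini-Study case, blow up the fractional ideal generated by the $\varpi^{-\lambda_j}s_j$ on $X\times\mathbb A^1$. This gives a model and a line bundle $\mathcal A$ on it, which is generated by these sections over $\mathbb A^1$ and realises $(NA,Ng)$. In particular $\mathcal A$ is nef on $\cX_0$. If $\oD=\overline A-\overline B$ is a difference of two Fubini-Study metrised divisors, we realise $N\overline A$ and $N\overline B$ by $\mathcal A$ and $\mathcal B$ on a common model. Then
\[(\oD^{d+1})=N^{-d-1}\big((\mathcal A-\mathcal B)^{d+1}\big).\]
This number extends to plurisubharmonic Green functions of $A$ and $B$ by continuity under uniform convergence.

We shall use the algebraic Morse inequalities in the form proved by Lazarsfeld \cite[Appendix A]{BGJKM}. If $\mathcal A$ and $\mathcal B$ are nef line bundles on a projective scheme $Y$ of dimension $d$ over a field, then
\begin{equation}\label{eq:Morse}
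h^i(Y,q(\mathcal A-\mathcal B))\leqslant\binom di(\mathcal A^{d-i}\cdot\mathcal B^i)\frac{q^d}{d!}+o(q^d).
\end{equation}
A twist by a fixed line bundle changes the left-hand side by $O(q^{d-1})$, as one sees by writing that bundle as a difference of effective Cartier divisors.

Case (b) of Theorem \ref{thm:A} follows from the next statement.

\begin{theo}\label{thm:quantitative}
Let $X$ be smooth, integral and projective of dimension $d$. Let $\oD=\overline A-\overline B$, where $A$ and $B$ are ample and have plurisubharmonic Green functions. For every $\varepsilon>0$, the numbers $\hh^i_{\varepsilon n}(n\oD)$ are finite for large $n$, and
\[\limsup_{n\to+\infty}\bigg|\frac{\hchi_{\varepsilon n}(n\oD)}{n^{d+1}/(d+1)!}-(\oD^{d+1})\bigg|\leqslant(d+1)\big((A+B)^d\big)\,\varepsilon.\]
\end{theo}

\begin{proof}
Let $0<\delta<\varepsilon/2$. Approximate the Green functions of $A$ and $B$ within $\delta/2$ by Fubini-Study functions. Let $\oD'=(D,g')$ be the resulting difference, and let $N$, $\cX$, $\mathcal A$, $\mathcal B$ be attached to it as above. For $n=qN+r$ with $0\leqslant r<N$, put
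\[\cL_n=q(\mathcal A-\mathcal B)+rD_\cX.\]
This line bundle realises $(nD,g_n)$ for a Green function $g_n$ with $|g_n-ng|\leqslant\delta_n$, where $\delta_n=n\delta+O(1)$.

Let $c$ be given by Proposition \ref{prop:model} for the group generated by $\mathcal A$, $\mathcal B$ and $D_\cX$. For large $n$ one has $\varepsilon n-2\delta_n\geqslant c$, and Lemma \ref{lem:stability} gives
\[\hh^i_{\varepsilon n+2\delta_n}(nD,g_n)-\delta_nh^i(nD)\leqslant\hh^i_{\varepsilon n}(n\oD)\leqslant\hh^i_{\varepsilon n-2\delta_n}(nD,g_n)+\delta_nh^i(nD).\]
Since $h^i(nD)\leqslant h^i(\cX_0,\cL_n)$, Proposition \ref{prop:model} yields
\begin{equation}\label{eq:key}
\big|\hh^i_{\varepsilon n}(n\oD)-\deg R^i\pi_*\cL_n\big|\leqslant(\varepsilon n+3\delta_n+c)\,h^i(\cX_0,\cL_n).
\end{equation}
This proves the finiteness.

By \eqref{eq:Morse} on $\cX_0$ and the flatness of $\pi$,
\[\sum_ih^i(\cX_0,\cL_n)\leqslant\big((\mathcal A+\mathcal B)^d\cdot\cX_0\big)\frac{q^d}{d!}+o(n^d)=\big((A+B)^d\big)\frac{n^d}{d!}+o(n^d).\]
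The leading coefficient of this bound does not depend on the approximation. On the other hand, the Leray spectral sequence and the asymptotic Riemann-Roch theorem on $\cX$ give
\[\sum_i(-1)^i\deg R^i\pi_*\cL_n=\chi(\cX,\cL_n)-\chi(nD)=(\oD'^{\,d+1})\frac{n^{d+1}}{(d+1)!}+O(n^d).\]
Summing \eqref{eq:key} over $i$, we obtain
\[\limsup_{n\to+\infty}\bigg|\frac{\hchi_{\varepsilon n}(n\oD)}{n^{d+1}/(d+1)!}-(\oD'^{\,d+1})\bigg|\leqslant(d+1)\big((A+B)^d\big)(\varepsilon+3\delta).\]
When $\delta$ tends to $0$, the number $(\oD'^{\,d+1})$ tends to $(\oD^{d+1})$, and the theorem follows.
\end{proof}

\subsection{The positive case}

\begin{prop}\label{prop:vanishing}
In either case of Theorem \ref{thm:A}, assume that $D$ is ample and $g$ is plurisubharmonic. Let $\varepsilon>0$. For large $n$ one has $\hh^i_{\varepsilon n}(n\oD)=0$ for all $i\geqslant1$, and so $\hchi_{\varepsilon n}(n\oD)=\hdeg(H^0(nD),\|\cdot\|_{ng})$.
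\end{prop}

\begin{proof}
In case (a), we apply \S\ref{sec:tree} to $n\oD$. By convexity the sets $Z^\lambda_{x,i}$ are intervals. Hence $H^1_\lambda=0$ for $\lambda\geqslant n\gamma$, and $H^1_\lambda=H^1(X,E^\lambda)$ for $\lambda<n\gamma$. If $\lambda\leqslant n(\gamma-\varepsilon)$, then $E^\lambda\geqslant\lfloor nD_{\gamma-\varepsilon/2}\rfloor$, and the degree of the latter divisor tends to infinity by \S\ref{sec:psh}. So, for large $n$, $H^1_\lambda$ vanishes outside $]n(\gamma-\varepsilon),n\gamma[$. Thus $r^1_{\varepsilon n}=0$ and $h^1(nD)=0$.

In case (b), approximate $g$ by a Fubini-Study function, and let $\mathcal A$ be the associated line bundle on the associated blow-up $\cX$. Over $\mathbb A^1$, the generating sections embed $\cX$ into the product of $X\times\mathbb A^1$ with a projective space. So $l\mathcal A+D_\cX$ is $\pi$-ample for all $l\geqslant1$. It realises $(lN+1)(D,g')$, where $g'$ is as close to $g$ as we wish if the approximation is good and $l$ is large. The proof of \eqref{eq:key} applies with this line bundle in place of $\mathcal A-\mathcal B$. For $i\geqslant1$ and large $n$, both $R^i\pi_*\cL_n$ and $H^i(\cX_0,\cL_n)$ vanish by Serre's theorem.
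\end{proof}

\begin{rema}\label{rem:scale}
Let $(a_n)$ be any non-negative sequence with $a_n=o(n)$. In Example \ref{ex}, take $c_j=\sup\{(2a_n+1)/n:n^3\geqslant j\}$. We apply Corollary \ref{cor:upper} to $n\oD$, with the points $x_j$ for $j\leqslant n^3$ and the subdivisions $(0,c_j/s_j)$. Keeping only the terms with $i=0$, we find
\[\hchi_{a_n}(n\oD)\leqslant-\sum_{j\leqslant n^3}(nc_j-2a_n)_+\leqslant-n^3.\]
Hence Theorem \ref{thm:A} becomes false if $\varepsilon n$ is replaced by $a_n$, even for plurisubharmonic Green functions on a curve.
\end{rema}

\end{document}
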